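\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Line bundles and multiple singular fibers]{Line bundles over elliptic surfaces with multiple singular fibers: volumes and Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every positive rational number is the volume of a line bundle on a blow-up of the complex projective plane at $18$ points, possibly infinitely near. Hence the volumes of big line bundles in a bounded family of complex surfaces need have neither bounded denominators nor a positive lower bound. We also construct infinitely many deformation types of minimal Mori dream surfaces with $p_g=q=0$ and Kodaira dimension one. Both results come from finite morphisms between an elliptic surface with multiple singular fibers and a model of its Jacobian.
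\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

By a classical theorem of Zariski \cite{Zariski}, the volume
$$\vol(L)=\limsup_{m\to\infty}\frac{h^0(X,mL)}{m^2/2}$$
of a line bundle $L$ on a smooth projective surface $X$ is a rational number. Its denominator is controlled by the negative curves on $X$, see \cite{BKS}\cite{BPS}. The bounded negativity conjecture therefore predicts that on a fixed complex surface all volumes have a common denominator. In this paper we settle the corresponding question for bounded families of complex surfaces, that is, for families over a base of finite type. The answer is negative in the strongest possible sense. Our main result is the following.

\begin{theorem}\label{main}
(i) For every rational number $v>0$, there exist a surface $X$, obtained from $\bbP^2$ by $18$ successive blow-ups of points, and a line bundle $L$ on $X$ such that $\vol(L)=v$.\par
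(ii) There exists a smooth projective family of surfaces with ample canonical bundle, over an irreducible variety, such that every positive rational number is the volume of a line bundle on some fiber.
\end{theorem}

The same method applies to the problem of finding Mori dream spaces, that is, varieties with finitely generated Cox ring, among surfaces with $p_g=0$.

\begin{theorem}\label{main-MDS}
Let $n\geq 2$ and $r\geq 0$, and let $m_1,\cdots,m_r\geq 2$ be divisors of $n$. Then there exists a minimal elliptic surface with $p_g=q=0$ and Kodaira dimension one, with multiple fibers of multiplicities $n,n,n,n,m_1,\cdots,m_r$, which is a Mori dream space.
\end{theorem}

Below we compare these statements with earlier work, and then describe the construction.

\subsection{Volumes in bounded families}\label{volume-intro}

Without boundedness, Theorem~\ref{main} would be elementary. On the Hirzebruch surface $\bbF_e$, $e\geq1$, the sum of the negative section and a fiber has volume $1/e$. But a family of finite type contains only finitely many of the $\bbF_e$, whereas all the surfaces in Theorem~\ref{main}(i) are fibers of one smooth projective morphism.

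The known results in characteristic zero point towards boundedness. Nef and big line bundles have integral volume. The volumes of log canonical divisors of surfaces satisfy the descending chain condition \cite{Alexeev}. A blow-up of $\bbP^2$ at nine or fewer points has an effective anti-canonical divisor, so adjunction gives a uniform bound for its negative curves, and hence for its denominators. On any fixed surface, the curves of bounded geometric genus have bounded negativity \cite{BHK}\cite{Hao}. Bauer, Pokora and Schmitz \cite{BPS} proved that bounded negativity on a surface is equivalent to boundedness of the denominators of its Zariski decompositions.

In positive characteristic the Frobenius morphism destroys bounded negativity, even on rational surfaces \cite{CvD}. In this paper its role is played by a twisted form of multiplication by $n$ on an elliptic surface.

\subsection{Mori dream surfaces with $p_g=0$}\label{MDS-intro}

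Many rational surfaces are Mori dream spaces \cite{AL}. An Enriques surface is one exactly when its automorphism group is finite \cite{AHL}. Keum and Lee \cite{KL} studied the problem for minimal surfaces of general type with $p_g=0$, and found examples with $2\leq K^2\leq 9$. The remaining Kodaira dimension is one. A minimal surface with $p_g=q=0$ of this kind is an elliptic surface with no section. We know of no earlier example which is a Mori dream space.

\subsection{Multiplication by $n$ as a finite morphism}\label{method-intro}

Let $J$ be an elliptic surface with zero section $O$. Multiplication by $n$ is a rational self-map of $J$ of degree $n^2$. If it were a finite morphism, the preimage of $O$ would be a curve of self-intersection $n^2O^2$. However, it is not defined at the nodes of the singular fibers, and the number of blow-ups needed to resolve it grows with $n$. This behavior at the nodes is familiar from elliptic modular surfaces, see \cite{BKK}. The negativity of the torsion sections on those surfaces was exploited by Livn\'e \cite{Livne}.

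We replace the source $J$ by a torsor $Y$ in which each nodal fiber has multiplicity $n$. Under a parity condition, the classical map $Y\dashrightarrow J$ of degree $n^2$ then has the form $(x,y)\mapsto(x^n,y^n)$ at each node, and no blow-up is needed. If $J$ is rational and has only one nodal fiber, $Y$ is again rational, and this leads to Theorem~\ref{main}. If all singular fibers of $J$ are nodal, we get Theorem~\ref{main-MDS}.

\medskip

We work over $\bbC$. Elliptic surfaces are smooth, projective and relatively minimal over $\bbP^1$. A divisor and its total transform under a blow-up are denoted by the same letter. We write\par
$\mathbf{K}$: the function field $\bbC(t)$ of $\bbP^1$;\par
$J$: a rational elliptic surface with zero section $O$;\par
$J_{\mathbf K}$, $Y_{\mathbf K}$: the generic fibers of $J$ and $Y$;\par
$F$: the class of a fiber;\par
$mI_k$: a fiber $mD$ with $D$ of Kodaira type $I_k$, where $I_0$ means smooth;\par
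$\rho$: the Picard number;\par
$\sim$, $\equiv$: linear and numerical equivalence.

\section{Reductions to Jacobian cases}\label{reduction}

We begin with the existence of torsors. The following result is classical. It is the theory of Ogg and Shafarevich for a rational elliptic surface, whose Tate--Shafarevich group vanishes, together with the canonical bundle formula. See \cite{CD}, Chapter V, \S\S3, 4 and 6.

\begin{proposition}\label{OS}
Let $b_1,\cdots,b_r\in\bbP^1$ be distinct points over which $J$ has fibers of types $I_{k_i}$, $k_i\geq 0$, and let $m_1,\cdots,m_r\geq 2$. Then there exists an elliptic surface $Y$ with Jacobian $J$ such that\par
(i) the fiber $m_iD_i$ of $Y$ over $b_i$ has type $m_iI_{k_i}$, and each other fiber is not multiple and has the same type as that of $J$;\par
(ii) the class of $Y_{\mathbf K}$ in $H^1(\mathbf K,J_{\mathbf K})$ has order $\mathrm{lcm}(m_1,\cdots,m_r)$;\par
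(iii) $p_g(Y)=q(Y)=0$, $\rho(Y)=10$, and $K_Y\sim -F+\sum(m_i-1)D_i$;\par
(iv) if $r=1$, then $Y$ is obtained from $\bbP^2$ by $9$ successive blow-ups.
\end{proposition}

Suppose that $n$ kills the class of $Y_{\mathbf K}$. Then the torsor $\Pic^n(Y_{\mathbf K})$ has a $\mathbf K$-point $\lambda$.

\begin{definition}\label{def-f}
{\rm The {\it multiplication map} attached to $\lambda$ is the rational map $f:Y\dashrightarrow J$ over $\bbP^1$ given on the generic fiber by
$$f(x)=[nx]-\lambda\in \Pic^0(Y_{\mathbf K})=J_{\mathbf K}.$$}
\end{definition}

Over any extension of $\mathbf K$, a point of $Y_{\mathbf K}$ identifies $Y_{\mathbf K}$ with $J_{\mathbf K}$. Under this identification, $f$ is multiplication by $n$ followed by a translation. In particular $f$ has degree $n^2$ and is \'etale on the generic fiber.

Next we recall the local model of a fiber of type $I_k$, $k\geq 1$ (\cite{BHPV}, Chapter V). Over a small disc with coordinate $t$, glue the charts $U_i\subset\bbC^2$, $i\in\bbZ$, with coordinates
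$$x_i=zt^{-i},\qquad y_i=t^{i+1}z^{-1},\qquad x_iy_i=t.$$
Let $T_k(t)$ be the quotient of the resulting surface by $z\mapsto t^kz$. Its fiber over $t\neq0$ is the group $\bbC^*/t^{k\bbZ}$. For a suitable coordinate $t$, an elliptic fibration with a section is isomorphic to $T_k(t)$ near a fiber of type $I_k$. The local sections are given by $z=c(t)$, where $c$ is a non-zero meromorphic germ, taken modulo $t^{k\bbZ}$. Translation by such a section is an automorphism.

\begin{proposition}\label{local}
Let the fiber $mD$ of $Y$ over $b$ have type $mI_k$. Assume that either\par
(a) $k=0$, or\par
(b) $k\geq 1$, $m=n$, and $k(n-1)$ is even.\par
\noindent Then $f$ is a finite morphism over a neighborhood of $b$. In case (b), $f$ induces a bijection between the components of the two fibers over $b$. Moreover, the preimage of a section of $J$ is smooth near $D$, and it meets $D$ transversally at smooth points of $D$.
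\end{proposition}

\begin{proof}
It suffices to work analytically over a small disc around $b$, with coordinate $t$. Put $t=s^m$, and let $Y'$ be the normalization of the base change of $Y$ to the $s$-disc. Then $Y'\to Y$ is an \'etale cyclic cover. Its group is generated by an automorphism $\sigma$ covering $s\mapsto\zeta s$, where $\zeta=e^{2\pi\sqrt{-1}/m}$. The fibration $Y'$ is relatively minimal and has a reduced central fiber, so it has a section. This section identifies $Y'$ with the relatively minimal model of the base change of $J$.

Let $f':Y'\dashrightarrow J$ be the map induced by $f$. Since $f'\circ\sigma=f'$, the first assertion will follow once $f'$ is shown to be holomorphic and finite.

In case (a), $f'$ is the composite of multiplication by $n$ on a smooth family of elliptic curves, a translation by a section, and the projection to $J$. All three are finite.

In case (b), choose $t$ so that $J=T_k(t)$. Then $Y'=T_{nk}(s)$, and
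$$f'(z,s)=(c(s)z^n,\ s^n),\qquad \sigma(z,s)=(a(s)z,\ \zeta s)$$
for some non-zero meromorphic germs $a,c$. The second formula holds because $\sigma$ is compatible with the action of $J_{\mathbf K}$ on the torsor. We claim that $n$ divides $\ord_s c$.

Write $a(s)=\alpha s^v+\cdots$ with $\alpha\neq 0$. The relation $\sigma^n=1$ gives
$$\prod_{j=0}^{n-1}a(\zeta^js)\in s^{nk\bbZ}.$$
Comparing leading terms, we get $k\mid v$ and $\alpha^n\zeta^{\,nv(n-1)/2}=1$. Since $k(n-1)$ is even, so is $v(n-1)$. Hence $\alpha^n=1$. The relation $f'\circ\sigma=f'$ gives
$$a(s)^n\,c(\zeta s)/c(s)\in s^{nk\bbZ}.$$
Its leading coefficient is $\alpha^n\zeta^{\ord_sc}$, so $\zeta^{\ord_s c}=1$. This proves the claim.

Thus $c(s)=t^l\,u(s)^n$ with $l\in\bbZ$ and $u$ a unit. After the translations by $u$ on $Y'$ and by $t^l$ on $J$, we may assume $f'(z,s)=(z^n,s^n)$. This map sends the $i$-th chart of $T_{nk}(s)$ to the $i$-th chart of $T_k(t)$ by
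$$(x_i,y_i)\longmapsto(x_i^n,y_i^n).$$
Hence it is holomorphic with finite fibers, and it is finite because it is proper.

The fibers of $Y$ and $J$ over $b$ both have $k$ components. Since $f$ is finite and surjective, it induces a bijection between them. Finally, a section of $J$ is given in some chart by $x_i=w(t)$, with $w$ a unit. Its preimage in $Y'$ is locally given by $x_i^n=w(s^n)$. This is a union of disjoint sections of $Y'$. As $Y'\to Y$ is \'etale, the last assertion follows.
\end{proof}

The next lemma explains the use of such morphisms.

\begin{lemma}\label{cones}
Let $f:U\to V$ be a finite surjective morphism of normal $\bbQ$-factorial projective surfaces with $\rho(U)=\rho(V)$. Then\par
(i) $f^*$ identifies the effective cones of $V$ and $U$, and also their nef cones;\par
(ii) $B\mapsto f^{-1}(B)$ is a bijection between the irreducible curves of negative self-intersection on $V$ and on $U$.
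\end{lemma}

\begin{proof}
We have $f_*f^*=\deg f$, and the Picard numbers agree. So $f^*$ and $f_*/\deg f$ are inverse to each other on numerical classes. Both preserve effectivity and nefness, which gives (i).

Let $B^2<0$. Every component of $f^{-1}(B)$ pushes forward to a positive multiple of $B$, so its class is a positive multiple of $f^*B$. Two distinct components would therefore intersect negatively. Hence there is only one. Conversely, the class of an irreducible curve $B'\subset U$ is a positive multiple of $f^*(f(B'))$. So $B'^2<0$ implies $f(B')^2<0$.
\end{proof}

\section{Line bundles over elliptic surfaces: the rational and the properly elliptic cases}\label{surface}

In this section we apply Proposition~\ref{local} to two kinds of Jacobians.

\subsection{The rational case}\label{rational}

Let $J$ be the rational elliptic surface
$$y^2=x^3-3tx+t(t+1).$$
Its discriminant is a constant multiple of $t^2(t-1)^2$. The singular fibers lie over $t=0,1,\infty$, and have types $II$, $I_2$, $IV^*$.

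\subsubsection{The additive fibers}\label{additive}

We first recall Kodaira's description of the fibers over $0$ and $\infty$ as quotients (\cite{BHPV}, V.10).

Near $t=0$, put $t=s^6$, $x=s^2\xi$, $y=s^3\eta$. We get the smooth family
$$\calE_0:\quad \eta^2=\xi^3-3s^2\xi+1+s^6,$$
with an action of $\mu_6$. The quotient $\calE_0/\mu_6$ has an irreducible central fiber and three singular points, of types $\frac16(1,1)$, $\frac13(1,1)$, $\frac12(1,1)$. On its minimal resolution, the central fiber consists of a $(-1)$-curve of multiplicity $6$ and three disjoint exceptional curves. These have self-intersections $-6,-3,-2$ and multiplicities $1,2,3$. Three successive contractions give the fiber of type $II$ of $J$.

Near $t=\infty$, put $t=s^{-3}$, $x=s^{-2}\xi$, $y=s^{-3}\eta$. We get the smooth family
$$\calE_\infty:\quad \eta^2=\xi^3-3s\xi+1+s^3,$$
with an action of $\mu_3$. The quotient $\calE_\infty/\mu_3$ has an irreducible central fiber and three $A_2$ points. Its minimal resolution is $J$, with its fiber of type $IV^*$.

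Thus we can blow up $J$ three times over the cusp and then contract $3+6$ curves, to obtain a surface $\overline J$ which is $\calE_0/\mu_6$ near $0$ and $\calE_\infty/\mu_3$ near $\infty$. It has quotient singularities, so it is projective \cite{Artin} and $\bbQ$-factorial, and $\rho(\overline J)=10+3-9=4$.

The section $O$ has $O^2=-1$ and avoids the cusp. It meets only fiber components of multiplicity one. So among the contracted curves it meets the $(-6)$-curve and one curve of one $A_2$ chain. Therefore its image $\overline O\subset\overline J$ satisfies
\begin{equation}\label{O2}
\overline O^{\,2}=-1+\frac16+\frac23=-\frac16 .
\end{equation}

Now fix $n\geq 2$. By Proposition~\ref{OS}, there is an elliptic surface $Y$ with Jacobian $J$ whose only multiple fiber is
$$nD=n(D_1+D_2),$$
of type $nI_2$, over $t=1$. It is a blow-up of $\bbP^2$ at $9$ points, and $K_Y\sim-D$. Let $A$ be a $(-1)$-curve on $Y$. Then $A\cdot D=1$, so $A$ has degree $n$ on the generic fiber. We take the multiplication map $f$ attached to $\lambda=[A|_{Y_{\mathbf K}}]$.

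Over small discs around $0$ and $\infty$, the surface $Y$ has sections, and so it is isomorphic to $J$ there. We perform the same three blow-ups and nine contractions on $Y$:
$$Y\longleftarrow S\stackrel{\mu}{\longrightarrow}\overline Y .$$
Then $S$ is a blow-up of $\bbP^2$ at $12$ points, and $\rho(\overline Y)=4$. Let $N_1,\cdots,N_9\subset S$ be the curves contracted by $\mu$. They are disjoint from $D$.

\begin{lemma}\label{finite}
The map $f$ induces a finite morphism $\overline f:\overline Y\to\overline J$ of degree $n^2$.
\end{lemma}

\begin{proof}
Over $t\neq 0,\infty$ this is Proposition~\ref{local}. The parity condition at $t=1$ holds for every $n$, because $k=2$.

Near $t=0$, both surfaces are identified with $\calE_0/\mu_6$, and $f$ is multiplication by $n$ followed by translation by a local section of $J$. This section lifts to a $\mu_6$-equivariant section of $\calE_0$. So $f$ lifts to a finite $\mu_6$-equivariant self-map of the smooth family $\calE_0$, which descends to the quotient. The same argument applies near $\infty$.
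\end{proof}

By (\ref{O2}) and Lemma~\ref{cones}, the curve $\overline f^{\,-1}(\overline O)$ is irreducible. Let $C\subset S$ be its strict transform. Since $f$ is \'etale on the generic fiber, we have
$$\Gamma:=\mu^*\overline f^{\,*}\overline O=C+\sum_{i=1}^9a_iN_i,\qquad a_i\in\bbQ_{\geq0}.$$
By Proposition~\ref{local}, we can number $D_1,D_2$ so that $C$ is disjoint from $D_2$, is smooth along $D_1$, and meets $D_1$ transversally. From (\ref{O2}), $\Gamma\cdot F=n^2$ and $F\sim nD$, we obtain
\begin{equation}\label{numbers}
\Gamma\cdot N_i=\Gamma\cdot D_2=0,\qquad \Gamma\cdot D_1=C\cdot D=n,\qquad \Gamma\cdot C=\Gamma^2=-\frac{n^2}{6}.
\end{equation}

The next step shows that, up to a fixed denominator, $\Gamma$ is divisible by $n$.

\begin{lemma}\label{divisible}
There is an integral divisor $M$ on $S$ with $M\equiv\frac{12}{n}\,\Gamma$.
\end{lemma}

\begin{proof}
Over the algebraic closure of $\mathbf K$, choose a point $x_0$ with $[nx_0]=\lambda$. The restriction of $C$ to the generic fiber is the sum of the translates of $x_0$ by all the $n$-torsion points. The sum of all elements of $(\bbZ/n)^2$ is zero, so this divisor has class $[n^2x_0]=n\lambda$. Hence $\Gamma-nA$ is numerically equivalent to a $\bbQ$-divisor supported in fibers.

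The classes of such divisors are spanned by $D$ and the lattice
$$\Lambda=\langle N_1,\cdots,N_9,D_2\rangle .$$
This lattice is the orthogonal sum of $\langle-6\rangle$, $\langle-3\rangle$, two copies of $\langle-2\rangle$, and two negative definite copies of $A_2$. So the inverse of its Gram matrix has entries in $\frac16\bbZ$. Let $A_0\in A+\Lambda\otimes\bbQ$ be the divisor orthogonal to $\Lambda$. Then $6A_0$ is integral, $6A_0^2=6A_0\cdot A$ is an integer, and $A_0\cdot D=1$.

The class $\Gamma-nA_0$ is supported in fibers and is orthogonal to $\Lambda$. Hence $\Gamma\equiv nA_0+yD$ for some $y\in\bbQ$. Squaring and using (\ref{numbers}), we find $-n^2/6=n^2A_0^2+2ny$. Therefore
$$\frac{12}{n}\,\Gamma\equiv 12A_0-(6A_0^2+1)D,$$
and the right hand side is integral.
\end{proof}

\subsubsection{Line bundles of volume $12/n$}\label{volume}

Choose a point $p_1\in C\cap D_1$. Blow up $p_1$, and for $i=2,\cdots,6$ blow up the point $p_i$ where the previous exceptional curve meets the strict transform of $D_1$. Denote the resulting surface by $X_n$. It is a blow-up of $\bbP^2$ at $18$ points.

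Let $E_1,\cdots,E_6$ be the total transforms of the six exceptional curves, and put $E=E_1+\cdots+E_6$. The irreducible exceptional curves are $R_i=E_i-E_{i+1}$, $1\leq i\leq5$, and $E_6$. Since $C$ is transversal to $D_1$, their strict transforms are
$$\widetilde C=C-E_1,\qquad \widetilde D_1=D_1-E.$$
Consider the set of curves
$$\mathcal N=\{N_1,\cdots,N_9,\ \widetilde C,\ \widetilde D_1,\ D_2,\ R_1,\cdots,R_5\}.$$
We have $E_1=\sum R_i+E_6$ and $E=\sum iR_i+6E_6$. It follows that the three $\bbQ$-divisors
\begin{equation}\label{three}
\Gamma-E_6,\qquad D-6E_6,\qquad D-E
\end{equation}
are effective and supported on $\mathcal N$.

\begin{lemma}\label{nef}
The $\bbQ$-divisor $P=6\Gamma+(n+1)D-nE$ is nef, has degree zero on every curve in $\mathcal N$, and satisfies $P^2=12n$.
\end{lemma}

\begin{proof}
The divisor $D$ has degree zero on all fiber components of $S$. Using (\ref{numbers}), we get $P\cdot N_i=P\cdot D_2=P\cdot R_i=0$, and
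\begin{eqnarray*}
P\cdot\widetilde C&=&-n^2+(n+1)n-n\ =\ 0,\\
P\cdot\widetilde D_1&=&6n-6n\ =\ 0,\\
P\cdot E_6&=&n.
\end{eqnarray*}
On the other hand,
$$P=6(\Gamma-E_6)+(D-6E_6)+n(D-E)+12E_6 .$$
By (\ref{three}), $P$ is effective and has non-negative degree on each of its components. So $P$ is nef. The same expression gives $P^2=12\,P\cdot E_6=12n$.
\end{proof}

\begin{proposition}\label{12/n}
The integral divisor $L_n=M+2D-E-6E_6$ on $X_n$ has volume $12/n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{divisible} and the definition of $P$,
$$L_n\equiv\frac1nP+Z,\qquad Z=\frac6n\,(\Gamma-E_6)+\Big(1-\frac1n\Big)(D-6E_6).$$
By (\ref{three}), $Z$ is effective and supported on $\mathcal N$. These curves are orthogonal to the nef and big divisor $P$, so their intersection matrix is negative definite by the Hodge index theorem. Hence $P/n$ is, numerically, the positive part of the Zariski decomposition of $L_n$. The volume is the square of the positive part (\cite{Laz}, \S2.3.E). Thus $\vol(L_n)=P^2/n^2=12/n$.
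\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Write $v=a/b$ with $a,b$ positive integers, and take $n=12ab$. By Proposition~\ref{12/n}, the line bundle $aL_n$ on $X_n$ has volume $12a^2/n=v$.

(ii) We use the iterated blow-up of \cite{Kleiman}. Let $B_0$ be a point and $\calX_0=\bbP^2$. Put $B_{j+1}=\calX_j$, and let $\calX_{j+1}$ be the blow-up of the diagonal in $\calX_j\times_{B_j}\calX_j$. Then $\pi:\calX_{18}\to B_{18}$ is a smooth projective family over an irreducible projective variety. Its fibers are all the surfaces obtained from $\bbP^2$ by $18$ successive blow-ups.

Choose a line bundle $H$ on $\calX_{18}$ so ample that, on every fiber $X$, the bundle $2H$ is very ample with no higher cohomology and $K_X+H$ is ample. In the total space of the vector bundle $\pi_*\calO(2H)$, let $B$ be the open set of sections which define smooth curves. Then $B$ is irreducible and surjects onto $B_{18}$. The associated double covers $h:X'\to X$ form a smooth projective family over $B$, and $K_{X'}=h^*(K_X+H)$ is ample. Zariski decompositions pull back under $h$, so $\vol(h^*L)=2\vol(L)$. Now apply (i) to $v/2$.
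\end{proof}

\subsection{The properly elliptic case}\label{proper}

By Beauville \cite{Beauville}, there are rational elliptic surfaces with a section whose singular fibers are $I_{k_1},\cdots,I_{k_4}$, where $(k_1,\cdots,k_4)$ is any one of
$$(3,3,3,3),\ (4,4,2,2),\ (5,5,1,1),\ (6,3,2,1),\ (8,2,1,1),\ (9,1,1,1).$$
Let $J$ be one of them. Since $\sum(k_i-1)=8$, the Shioda--Tate formula shows that $J$ has only finitely many sections. We use the following two known results.\par
(1) A rational elliptic surface with a section and finite Mordell--Weil group is a Mori dream space \cite{AL}.\par
(2) A smooth projective surface with $q=0$ is a Mori dream space if and only if its effective cone is rational polyhedral and every nef divisor on it is semi-ample (\cite{AHL}, \S2).

Fix $n\geq2$, and assume that $n$ is odd or that $J$ has type $(4,4,2,2)$. By Proposition~\ref{OS}, there is an elliptic surface $Y$ with Jacobian $J$ whose multiple fibers are the four singular fibers, each of multiplicity $n$, and $r$ arbitrarily chosen smooth fibers, of prescribed multiplicities $m_1,\cdots,m_r$ dividing $n$.

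\begin{proposition}\label{MDS}
(i) $Y$ is minimal of Kodaira dimension one, with $p_g=q=0$.\par
(ii) There is a finite morphism $f:Y\to J$ of degree $n^2$, and $Y$ is a Mori dream space.\par
(iii) The negative curves on $Y$ are the components of its reducible fibers and the preimages of the sections of $J$. The latter have self-intersection $-n^2$.
\end{proposition}

\begin{proof}
(i) By Proposition~\ref{OS}(iii), we have $p_g=q=0$ and
$$K_Y\equiv\Big(3-\frac4n+\sum_{j=1}^r\Big(1-\frac1{m_j}\Big)\Big)F.$$
The coefficient is positive.

(ii) By Proposition~\ref{OS}(ii), the class of $Y_{\mathbf K}$ has order $n$. So there is a multiplication map $f:Y\dashrightarrow J$ of degree $n^2$. Every fiber satisfies (a) or (b) of Proposition~\ref{local}. Hence $f$ is a finite morphism.

Both surfaces have Picard number $10$. By (1), (2) and Lemma~\ref{cones}, the effective cone of $Y$ is rational polyhedral. Let $L$ be a nef divisor on $Y$. By the same lemma, a positive multiple of $L$ is numerically equivalent to $f^*L'$, with $L'$ nef on $J$. Since $q(Y)=0$, numerically trivial divisors on $Y$ are torsion. So after passing to a further multiple the equivalence is linear. The divisor $L'$ is semi-ample by (1) and (2), and therefore so is $L$. By (2), $Y$ is a Mori dream space.

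(iii) Since $K_J\sim-F$, adjunction shows that the negative curves on $J$ are the components of its reducible fibers and its sections, the latter being $(-1)$-curves. The pull-back of a section is reduced, as $f$ is finite and \'etale on the generic fiber. The result follows from Lemma~\ref{cones}(ii).
\end{proof}

Theorem~\ref{main-MDS} is the case where $J$ has type $(4,4,2,2)$.

\medskip

{\bf Remark} {\rm The coefficient of $F$ in $K_Y$ is the growth rate of the plurigenera, so it is a deformation invariant. Hence these surfaces lie in infinitely many deformation classes, already for $r=0$.}

\section{Conclusion}\label{end}

Making the nodal fibers of an elliptic surface multiple turns multiplication by $n$ into a finite morphism. We collect the consequences proved above.

\begin{theorem}
(i) The volumes of big line bundles on the $18$-point blow-ups of $\bbP^2$ are exactly the positive rational numbers. The same holds for the fibers of one irreducible family of canonically polarized surfaces.\par
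(ii) In particular, in a bounded family of smooth complex surfaces, the volumes of big line bundles can have unbounded denominators, fail the descending chain condition, and tend to zero.\par
(iii) Minimal Mori dream surfaces with $p_g=q=0$ exist in Kodaira dimension one, in infinitely many deformation classes.
\end{theorem}

{\bf Remark} {\rm (i) The surface $X_n$ depends on $n$. So our results do not decide the bounded negativity conjecture for a fixed complex surface, nor whether the volumes on a fixed complex surface have bounded denominators.\par
(ii) We do not claim that $18$ is the least number of points for which Theorem~\ref{main}(i) holds. By Subsection~\ref{volume-intro}, at least $10$ are needed.}

\end{document}
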